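# A high-order multiscale time integrator Fourier pseudospectral method for the Klein–Gordon–Schrödinger equations, uniformly accurate up to time $O(\varepsilon^{-2})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every integer $p\ge1$, an explicit multiscale time integrator Fourier pseudospectral (MTI-FP) method is constructed for the Klein–Gordon–Schrödinger equations on a periodic box in dimension $d\le3$. The equations contain a parameter $0<\varepsilon\le1$ inversely proportional to the speed of light. With time step $\tau$ and mesh size $h$, the error is $O(h^{m_0}+\tau^p)$ on the long interval $0\le t\le T/\varepsilon^2$. Here $T$ is arbitrary, and $m_0\ge2p$ counts the derivatives of the data beyond those in the error norm. If $m_0\ge2p+2$, the error is $O(h^{m_0}+(1+t)\varepsilon^2\tau^p)$ on the same interval. The data may be large, nothing is assumed about the solution, and no relation among $\tau$, $h$ and $\varepsilon$ is needed. The time scale is optimal: no method that starts from grid values of the data converges uniformly on a longer one.

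## 1. Introduction

This paper concerns the dimensionless Klein–Gordon–Schrödinger (KGS) equations on the periodic box $\Omega=(0,L)^d$, $d=1,2,3$:
$$
i\partial_t\psi+\Delta\psi+\phi\psi=0,\qquad \varepsilon^2\partial_{tt}\phi-\Delta\phi+\varepsilon^{-2}\phi=|\psi|^2, \tag{1.1}
$$
$$
\psi(0)=\psi_0,\qquad \phi(0)=\phi_0,\qquad \partial_t\phi(0)=\varepsilon^{-2}\phi_1 . \tag{1.2}
$$
The nucleon field $\psi$ is complex and the meson field $\phi$ is real. As in the analysis of [3], the coupling constant and the mass ratio are set to one. The mass $\int_\Omega|\psi|^2dx$ is conserved, and so is the energy
$$
\int_\Omega\Big[\tfrac12\big(\varepsilon^2|\partial_t\phi|^2+|\nabla\phi|^2+\varepsilon^{-2}\phi^2\big)+|\nabla\psi|^2-\phi|\psi|^2\Big]dx .
$$
In the nonrelativistic limit regime $\varepsilon\ll1$, the field $\phi$ oscillates in time with amplitude $O(1)$ and period $O(\varepsilon^2)$.

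Bao and Zhao [3] introduced an MTI-FP method for (1.1) whose $H^2$ error is bounded by a multiple of
$$
h^{m_0}+\min\{\tau^2/\varepsilon^2,\ \varepsilon^2\}\le h^{m_0}+\tau,\qquad 0\le t\le T. \tag{1.3}
$$
They assume $\varepsilon$-uniform bounds on $\psi$ in $H^{m_0+2}$ and on $\phi,\varepsilon^2\partial_t\phi$ in $H^{m_0+4}$, with $m_0\ge4$. Feng and Liu [9] simplified the method, again with uniform order one. Uniform order two was reached by Baumstark, Kokkala and Schratz [4] and by Cabrera Calvo [6]. Cai and Zhou [8] gave nested Picard integrators of order up to three, which extend in principle to any order. Wang, Li and Wang [19] gave fourth-order two-scale schemes that nearly conserve mass and energy over long times. To our knowledge, all these accuracy results concern a time interval independent of $\varepsilon$.

However, the coupling needs a time of order $\varepsilon^{-2}$ to have an $O(1)$ effect on the solution. Error bounds on this time scale are known for other equations with a weak nonlinearity, see for instance [1]. In (1.1) the coupling is $O(1)$, so the usual stability argument loses a factor $e^{Ct}$. A normal form does not remove the coupling, because there are resonances at wave numbers of order $1/\varepsilon$ and above. For the continuous problem, Bao, Lu and Zheng [2] reach times $O(\varepsilon^{-4/3})$ in $\mathbb R^d$, $d\ge3$, using dispersive decay, and Lu and Zheng [13] obtain estimates for all times in $\mathbb R^d$, $d\ge4$. On a periodic box there is no such decay.

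Our aim is to construct a new MTI-FP method for which (1.3) improves to
$$
h^{m_0}+(1+t)\varepsilon^2\tau^p+\min\{\tau^{m_0/2},\ t\varepsilon^{m_0}\},\qquad 0\le t\le T/\varepsilon^2,\quad m_0\ge 2p,
$$
under an assumption on the initial data only (Theorem 4.1).

The method uses the interaction picture [4], nested Picard iteration [7, 8], and a frequency filter at $\tau^{-1/2}$ as in [11, 15]. Long-time stability requires a more accurate first Picard term. We obtain it by Hermite interpolation, extending the exact integration of dominant phases in [16, 6]. The analysis uses normal forms [18] in the form of modified energies [10], with weights that cancel on the resonances. Energies adapted to resonances were used for other systems in [14, 17].

Section 2 gives the multiscale decomposition and Section 3 the method. Section 4 proves the error bound. Section 5 treats the limiting models and the optimality of the time scale, and Section 6 concludes.

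We write $u=\sum_{k\in\Gamma}\hat u_ke^{ik\cdot x}$ with $\Gamma=\frac{2\pi}L\mathbb Z^d$, and set $\langle k\rangle=(1+|k|^2)^{1/2}$. The $H^r$ norm is given by $\|u\|_r^2=\sum\langle k\rangle^{2r}|\hat u_k|^2$, and $\Pi_J$ projects onto the modes with $\langle k\rangle\le J$. The constant implied by $\lesssim$ never depends on $\varepsilon$, $\tau$, $h$, $n$ or a frequency cutoff. We abbreviate $\delta=\varepsilon^2$.

## 2. Multiscale decomposition

Let $\Lambda=(1-\delta\Delta)^{1/2}$ and $\omega=\Lambda/\delta$, with Fourier symbols $\Lambda_m$ and $\omega_m$. Put
$$
z=\Lambda\phi+i\delta\,\partial_t\phi,\qquad U=(\psi,z),\qquad H=\mathrm{diag}(-\Delta,\omega),\qquad \mathcal L=\partial_t+iH .
$$
Then (1.1) becomes
$$
\mathcal LU=F(U):=\big(i\psi\,\Lambda^{-1}\mathrm{Re}\,z,\ i|\psi|^2\big). \tag{2.1}
$$

The interacting frequencies form the set $\mathcal T=\{(k,l,m)\in\Gamma^3:k=l+m\}$. On $\mathcal T$ let $(n_1,n_2,n_3)=(\langle k\rangle,\langle l\rangle,\langle m\rangle)$, with maximum $n_+$ and minimum $n_-$. Define
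$$
y=|k|^2-|l|^2,\qquad \Theta=y-\omega_m,\qquad \theta=\Theta+1/\delta .
$$
Since $0\le\omega_m-1/\delta\le|m|^2/2$, we have $|\theta|\le2n_+^2$.

For a symbol $\kappa:\mathcal T\to\mathbb C$, set
$$
F_\kappa(U)=\sum_{\mathcal T}\Big(\frac{i}{2\Lambda_m}\big[\kappa\,\hat z_m\hat\psi_le^{ik\cdot x}+\bar\kappa\,\overline{\hat z_m}\,\hat\psi_ke^{il\cdot x}\big],\ \ i\bar\kappa\,\hat\psi_k\overline{\hat\psi_l}\,e^{im\cdot x}\Big). \tag{2.2}
$$
This is real-linear in $\kappa$, and $F_1=F$. Let $B_\kappa$ be the symmetric real-bilinear map with $B_\kappa(U,U)=F_\kappa(U)$. From (2.2),
$$
e^{isH}F_\kappa(e^{-isH}U)=F_{\kappa e^{is\Theta}}(U),\qquad \mathcal LF_\kappa(U)=F_{i\Theta\kappa}(U)+2B_\kappa(U,\mathcal LU). \tag{2.3}
$$

Given $\tau,h\in(0,1]$, let
$$
t_n=n\tau,\qquad K=\min\{\tau^{-1/2},\,2/h\},\qquad \chi=\mathbf 1_{\{n_+\le K\}} .
$$
We discretize the filtered system $\mathcal LU=F_\chi(U)$, in which the modes above $K$ are kept but evolve linearly. Its solution with value $U^n$ at $t_n$ equals $e^{-isH}V(s)$ at time $t_n+s$, where
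$$
V(s)=U^n+\int_0^sF_{a(s')}(V(s'))\,ds',\qquad a(s)=\chi e^{-is/\delta}e^{is\theta}. \tag{2.4}
$$
We keep the fast factor of $a$ and expand the slow one:
$$
\tilde a(s)=\chi e^{-is/\delta}\sum_{j=0}^{p-1}\frac{(is\theta)^j}{j!}.
$$
The Picard iterates are
$$
V_0=U^n,\qquad V_{j+1}(s)=U^n+\int_0^sF_{\tilde a(s')}(V_j(s'))\,ds',\qquad 0\le j<p. \tag{2.5}
$$
By induction, each iterate has a decomposition by frequency
$$
V_j(s,x)=\sum_{b\in\mathbb Z}\sum_{c\ge0}e^{ibs/\varepsilon^2}s^c\,V_{j,b,c}(x), \tag{2.6}
$$
in which the number of terms depends only on $p$.

## 3. A high-order MTI-FP method

Let $N$ be odd and $h=L/N$. Let $I_N$ be trigonometric interpolation on the grid $h\mathbb Z^d$, with range spanned by the modes $|k|_\infty<\pi/h$.

At $s=\tau$, the first Picard term of (2.4) is $F_g(U^n)$, where
$$
g=\int_0^\tau a(s)\,ds=\chi\,g_m(y),\qquad g_m(y)=\int_0^\tau e^{is(y-\omega_m)}ds .
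$$
Let $P_m$ be the Hermite interpolation polynomial of $g_m$ at the nodes $\pm|m|^2$, each of multiplicity $p+1$. For $m=0$ the two nodes merge. Put $\tilde g=\chi P_m(y)$. These nodes are chosen because
$$
y^2-|m|^4=4(k\cdot m)(l\cdot m) \tag{3.1}
$$
vanishes whenever one of the three frequencies does.

The method starts from $U^0=(I_N\psi_0,\ \Lambda I_N\phi_0+iI_N\phi_1)$ and reads
$$
U^{n+1}=e^{-i\tau H}\Big\{U^n+F_{\tilde g}(U^n)+\int_0^\tau\big[F_{\tilde a(s)}(V_p(s))-F_{\tilde a(s)}(U^n)\big]ds\Big\}. \tag{3.2}
$$
With $U^n=(\Psi^n,Z^n)$, the approximations of $\psi$, $\phi$ and $\partial_t\phi$ at $t_n$ are
$$
\Psi^n,\qquad \Phi^n=\Lambda^{-1}\mathrm{Re}\,Z^n,\qquad \dot\Phi^n=\varepsilon^{-2}\,\mathrm{Im}\,Z^n .
$$

The method is explicit, and by (2.6) its time integrals have closed forms (Appendix A). The symbols $\tilde a$ and $\tilde g$ are finite sums of products $\kappa_1(k)\kappa_2(l)\kappa_3(m)$, so only Fourier multipliers and pointwise products occur. Since $3K<2\pi/h$, forming these products on the grid causes no aliasing in the retained modes. For fixed $p$, a step therefore takes $O(N^d\log N)$ operations and $O(N^d)$ memory, independently of $\varepsilon$ and $\tau$.

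## 4. Uniform convergence up to time $O(\varepsilon^{-2})$

We assume that, for some $\sigma>d/2+2$ and some $M_0$ independent of $\varepsilon$,
$$
\|\psi_0\|_\sigma+\|\phi_0\|_\sigma+\varepsilon\|\phi_0\|_{\sigma+1}+\|\phi_1\|_\sigma\le M_0. \tag{A}
$$
The error is measured by
$$
\mathcal E_r^n=\|\psi(t_n)-\Psi^n\|_r+\|\phi(t_n)-\Phi^n\|_r+\varepsilon^2\|\partial_t\phi(t_n)-\dot\Phi^n\|_r .
$$

**Theorem 4.1 (Long-time error bounds).** *Assume (A). Let $T>0$, let $p\ge1$ be an integer, and let $r\ge0$ satisfy $m_0:=\sigma-r\ge2p$. There are $h_0,\tau_0>0$ such that, for all $0<\varepsilon\le1$, $h\le h_0$, $\tau\le\tau_0$ and $0\le t_n\le T/\varepsilon^2$, we have $\|U^n\|_\sigma\lesssim1$ and*
$$
\mathcal E_r^n\lesssim h^{m_0}+(1+t_n)\varepsilon^2\tau^p+\min\{\tau^{m_0/2},\ t_n\varepsilon^{m_0}\}. \tag{4.1}
$$
*In particular,*
$$
\mathcal E_r^n\lesssim h^{m_0}+\tau^p, \tag{4.2}
$$
$$
\mathcal E_r^n\lesssim h^{m_0}+(1+t_n)\varepsilon^2\tau^p\qquad\text{if } m_0\ge2p+2. \tag{4.3}
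$$
*The numbers $h_0,\tau_0$ and the implied constants depend only on $M_0,T,\sigma,r,p,L,d$.*

The proof needs six lemmas. Fix $\gamma$ with $d/2<\gamma<\min\{2,\sigma-2\}$.

**Lemma 4.2 (Bilinear estimates).** *Let $\nu,b,c\ge0$, and let $(n,n',n'')$ be any permutation of $(n_1,n_2,n_3)$. Then*
$$
\sum_{\mathcal T}n_-^{-\gamma}|\hat u_k\hat v_l\hat w_m|\lesssim\|u\|_0\|v\|_0\|w\|_0,\qquad n^\nu n_-^\gamma\lesssim (n')^{\max\{\nu,\gamma\}}(n'')^\nu. \tag{4.4}
$$
*Moreover,*
$$
\|B_\kappa(U,W)\|_\nu\lesssim\|U\|_{\nu+b}\|W\|_{\gamma+c}+\|U\|_{\gamma+c}\|W\|_{\nu+b}\quad\text{if }|\kappa|\le n_+^bn_-^c, \tag{4.5}
$$
$$
\|B_\kappa(U,W)\|_\nu\lesssim\|U\|_{\max\{\nu,\gamma\}}\|W\|_\nu\quad\text{if }|\kappa|\le1. \tag{4.6}
$$

*Proof.* The first bound is Young's inequality, with the factor of smallest frequency placed in $\ell^1$. For the second, note that $n\le n'+n''$. If $n''\ge n'$, use $n\le2n''$ and $n_-\le n'$. Otherwise use $n\le2n'$ and $n_-^\gamma\le(n')^{(\gamma-\nu)_+}(n'')^\nu$. Duality now gives (4.6). It also gives (4.5), because the larger input frequency has bracket at least $n_+/2$. ∎

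We next introduce the energy functional. For $r\ge0$ and $0<J\le\infty$, let $A(x)=x^r(1-x/J^2)_+$ on $x\ge1$. Since $0\le A\le x^r$ and $|A'|\lesssim x^{r-1}$,
$$
|A(x)-A(x')|\lesssim\max\{x,x'\}^{r-1}|x-x'|. \tag{4.7}
$$
Define
$$
\alpha_k=A(\langle k\rangle^2),\qquad \beta_m=\begin{cases}A(1+\omega_m),&\tfrac12\le\varepsilon|m|\le2,\\ \Lambda_mA(\langle m\rangle^2),&\text{otherwise,}\end{cases}
$$
$$
Q(U)=\sum_k\alpha_k|\hat\psi_k|^2+\sum_m\frac{\beta_m}{2\Lambda_m}|\hat z_m|^2 .
$$
On the shell $\frac12\le\varepsilon|m|\le2$ we have $1\le\Lambda_m\le\sqrt5$ and $\frac12\langle m\rangle^2\le1+\omega_m\le5\langle m\rangle^2$. Hence
$$
\|\Pi_{J/4}U\|_r^2\lesssim Q(U)\lesssim\|\Pi_{2J}U\|_r^2. \tag{4.8}
$$
The time derivative of $Q$ will involve the symbols
$$
S_1=-\frac{\alpha_l+\beta_m}{\Lambda_m},\qquad S_2=\frac{\alpha_k-\beta_m}{\Lambda_m},\qquad S_3=\frac{\alpha_k-\alpha_l}{\Lambda_m},\qquad S=\frac{\alpha_k-\alpha_l-\beta_m}{\Lambda_m}.
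$$

**Lemma 4.3 (Cancellation at the resonances).** *Let $\bar n_j=\max_{j'\ne j}n_{j'}$. Then*
$$
|S_j|\lesssim\delta\,(|\Theta|+n_j^2)\,\bar n_j^{2r},\qquad j=1,2,3. \tag{4.9}
$$
*If $r\ge1$, then also*
$$
|S|\lesssim\delta\,(|\Theta|+n_-^2)\,n_+^{2r}. \tag{4.10}
$$

*Proof.* We always have $|S_j|\lesssim\bar n_j^{2r}$ and
$$
1\le\delta\omega_m=\delta(y-\Theta)\le\delta(|\Theta|+|k|^2). \tag{4.11}
$$
This proves (4.9) for $j=1$.

For $j=2$ we may assume $\delta(|\Theta|+|l|^2)<1/16$. Then $\varepsilon|l|<1/4$ and $\big|\delta|k|^2-\Lambda_m\big|<1/16$. Since $1\le\Lambda_m\le1+\varepsilon|m|$, it follows that
$$
\tfrac{15}{16}<(\varepsilon|k|)^2<\tfrac{21}{16}+\varepsilon|k| .
$$
Thus $3/4<\varepsilon|k|<7/4$, and $m$ lies in the shell. Both $\langle k\rangle^2$ and $1+\omega_m$ are comparable to $1/\delta$, so (4.7) gives
$$
|S_2|\lesssim\delta\,n_1^{2r}\big||k|^2-\omega_m\big|\le\delta\,n_1^{2r}(|\Theta|+|l|^2).
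$$

For $j=3$, (4.7) gives $|S_3|\lesssim\bar n_3^{2r-2}|y|$. We have $1\le\delta(|\Theta|+|y|)$, $|y|\le\bar n_3^2$ and $|y|\le2\bar n_3|m|$. Therefore
$$
|y|/\bar n_3^2\le\delta\big(|\Theta|+y^2/\bar n_3^2\big)\le\delta(|\Theta|+4|m|^2),
$$
which completes the proof of (4.9).

Finally, choose $j$ with $n_j=n_-$. Then $|S-S_j|\lesssim n_-^{2r}$. By (4.11) and $r\ge1$,
$$
n_-^{2r}\le\delta(|\Theta|+n_+^2)n_-^{2r}\le\delta(|\Theta|+n_-^2)n_+^{2r},
$$
and (4.10) follows. ∎

**Lemma 4.4 (Long-time energy estimates).** *Let $\chi=\mathbf 1_{\{n_+\le K\}}$ with any $0<K\le\infty$. The following hold on any interval $[0,t_*]$ with $t_*\le T/\delta$.*

*(i) Let $0\le r\le\sigma-2$ and $\|W\|_\sigma+\|\mathcal LW\|_\sigma\le M$. If $Y\in C([0,t_*];H^r)$ solves $\mathcal LY=2B_\chi(W,Y)+f$, then for every $0<J\le\infty$,*
$$
\|Y(t)\|_r\le C(M)\Big[\|Y(0)\|_r+\sup_{[0,t]}\|(1-\Pi_{J/4})Y\|_r+\int_0^t\big(\|\Pi_{2J}f\|_r+\delta\|f\|_r\big)dt'\Big].
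$$

*(ii) Let $U\in C([0,t_*];H^\sigma)$ solve $\mathcal LU=F_\chi(U)+f$. Suppose that $\|U\|_{\gamma+2}+\|f\|_\gamma\le R$ and $\|f(t)\|_\sigma\le R\delta\sup_{[0,t]}\|U\|_\sigma$. Then $\|U(t)\|_\sigma\le C(R)\|U(0)\|_\sigma$.*

*Proof.* Let $\delta_1>0$ depend only on $M$ in (i) and on $R$ in (ii). If $\delta\ge\delta_1$, then $t_*\le T/\delta_1$, and both claims follow from (4.5), (4.6) and Gronwall's inequality. So we may assume that $\delta$ is small.

(i) Write $Y=(\psi,z)$ and $W=(\psi^*,z^*)$, and put
$$
X_1=\overline{\hat\psi^*_k}\,\hat\psi_l\hat z_m,\qquad X_2=\overline{\hat\psi_k}\,\hat\psi^*_l\hat z_m,\qquad X_3=\overline{\hat\psi_k}\,\hat\psi_l\hat z^*_m .
$$
Let $Q(\cdot,\cdot)$ be the real bilinear form of $Q$. Inserting (2.2) gives
$$
\frac d{dt}Q(Y)=\mathrm{Re}\sum_{j=1}^3\sum_{\mathcal T}i\chi S_jX_j+2Q(Y,f). \tag{4.12}
$$
Also $X_j'=i\Theta X_j+\tilde X_j$. Here $\tilde X_j$ is the sum of the three products in which one factor of $X_j$ is replaced by the corresponding coefficient of $\mathcal LY$ or $\mathcal LW$.

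Split $S_j=\Theta S_j^\flat+S_j^\sharp$, where
$$
S_j^\flat=\Theta^{-1}S_j\mathbf 1_{\{|\Theta|>n_j^2\}},\qquad S_j^\sharp=S_j\mathbf 1_{\{|\Theta|\le n_j^2\}} .
$$
With $\mathcal C=\mathrm{Re}\sum_j\sum_{\mathcal T}\chi S_j^\flat X_j$, we obtain
$$
\frac d{dt}\big(Q(Y)-\mathcal C\big)=\mathrm{Re}\sum_j\sum_{\mathcal T}\chi\big(iS_j^\sharp X_j-S_j^\flat\tilde X_j\big)+2Q(Y,f).
$$
By (4.9), the second bound in (4.4), and $2+\max\{r,\gamma\}\le\sigma$,
$$
|S_j^\flat|+|S_j^\sharp|\lesssim\delta\,n_j^2\,\bar n_j^{2r}\lesssim\delta\,n_-^{-\gamma}\,n_j^\sigma\prod_{j'\ne j}n_{j'}^r .
$$
The same bound without $\delta$ holds for $S_j$, so all the sums converge absolutely. By (4.6), $\|\mathcal LY\|_r\lesssim\|Y\|_r+\|f\|_r$. The first bound in (4.4) therefore yields $|\mathcal C|\lesssim\delta\|Y\|_r^2$ and
$$
\Big|\frac d{dt}\big(Q(Y)-\mathcal C\big)\Big|\lesssim\delta\|Y\|_r^2+\big(\|\Pi_{2J}f\|_r+\delta\|f\|_r\big)\|Y\|_r .
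$$
Integrate in time. By (4.8), $\|Y\|_r^2\lesssim Q(Y)+\|(1-\Pi_{J/4})Y\|_r^2$, and $\mathcal C$ can be absorbed because $\delta$ is small. Young's inequality and Gronwall's inequality for $\sup_{[0,t]}\|Y\|_r^2$ give the claim, since $\delta t\le T$.

(ii) Use (4.12) with $r=\sigma$, $J=\infty$, $Y=U$ and $W=U/2$. Since $S_1+S_2+S_3=2S$, the cubic term is $\mathrm{Re}\sum_{\mathcal T}i\chi S\,\overline{\hat\psi_k}\hat\psi_l\hat z_m$. Split $S$ as above, now at $|\Theta|=n_-^2$, and define $\mathcal C$ accordingly. By (4.10),
$$
|S^\flat|\lesssim\delta n_+^{2\sigma},\qquad |S^\sharp|\lesssim\delta n_-^2n_+^{2\sigma}.
$$
The two largest of $n_1,n_2,n_3$ are comparable. Hence (4.4) gives $|\mathcal C|\lesssim\delta\|U\|_\gamma\|U\|_\sigma^2$ and
$$
\Big|\frac d{dt}\big(Q(U)-\mathcal C\big)\Big|\lesssim\delta\big(\|U\|_{\gamma+2}+\|\mathcal LU\|_\gamma\big)\|U\|_\sigma^2+\big(\delta\|U\|_\gamma\|\mathcal LU\|_\sigma+\|f\|_\sigma\big)\|U\|_\sigma .
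$$
By (4.5) and the hypotheses, the right side is at most $C(R)\delta\sup_{[0,t]}\|U\|_\sigma^2$. We conclude as in (i). ∎

To bound the exact solution for arbitrary $T$, we compare $\psi$ with the solution of
$$
i\partial_tv+\Delta v+\varepsilon^2|v|^2v=0,\qquad v(0)=\psi_0. \tag{4.13}
$$

**Lemma 4.5 (A priori estimate).** *Under (A), the solution of (2.1) is global, and $\|U(t)\|_\sigma\lesssim1$ for $0\le t\le T/\delta$ and all $0<\delta\le1$. For sufficiently small $\delta$, on the same interval, $\|v(t)\|_\sigma\lesssim1$ and*
$$
\|\psi(t)-v(t)\|_{\sigma-4}+\|z(t)-e^{-it\omega}z(0)\|_{\sigma-4}\lesssim\delta. \tag{4.14}
$$

*Proof.* By (4.5), a unique local $H^\sigma$ solution exists, and it continues as long as $\|U\|_\gamma$ stays bounded. Write $\rho=|\psi|^2$.

*Step 1: $\delta\ge\delta_0$, for any fixed $\delta_0>0$.* In this step constants depend on $\delta_0$, so $\|\phi\|_1+\|\phi_t\|_0\lesssim\|z\|_0$. By the Hölder and Sobolev inequalities,
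$$
\Big|\int_\Omega\phi\rho\,dx\Big|\lesssim\|\phi\|_1\|\psi\|_0^{3/2}\|\psi\|_1^{1/2}.
$$
Conservation of mass and energy thus gives $\|\psi\|_1+\|z\|_0\lesssim1$. Differentiating the Schrödinger equation in time, we get
$$
\tfrac d{dt}\|\psi_t\|_0\le\|\phi_t\psi\|_0\lesssim\|\psi\|_2\lesssim1+\|\psi_t\|_0 .
$$
So $\|\psi\|_2$ is bounded on $[0,T/\delta_0]$. By (2.1) so is $\|z\|_2$, and by (4.5) so is $\|U\|_\sigma$. This proves global existence and reduces the lemma to small $\delta$.

*Step 2: the bound on $v$.* Conservation of mass and energy for (4.13) gives $\|v\|_1^2\lesssim1+\delta\|v\|_1^4$. By continuity, $\|v\|_1\lesssim1$ for small $\delta$.

The periodic Strichartz estimate of Bourgain–Demeter [5], in the form of [12, Theorem 1.1], states that
$$
\|e^{it\Delta}\Pi_Ju\|_{L^q([0,1]\times\Omega)}\lesssim J^{\frac d2-\frac{d+2}q}\|u\|_0\qquad\text{for } q>\tfrac{2(d+2)}d,\ J\ge1 .
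$$
Take $q=7,5,\frac72$ for $d=1,2,3$, so that $\frac d2-\frac2q<1$. Bernstein's inequality and dyadic summation give $\|e^{it\Delta}u\|_{L^2([0,1];L^\infty)}\lesssim\|u\|_1$.

Recall that $\||v|^2v\|_\nu\lesssim\|v\|_{L^\infty}^2\|v\|_\nu$ for $\nu\ge0$. On an interval $I$ of length at most one, Duhamel's formula shows that $X=\|v\|_{L^2(I;L^\infty)}$ satisfies $X\lesssim1+\delta X^2$. By continuity in the length of $I$, $X\lesssim1$. Therefore
$$
\|v(t)\|_\sigma\le\|\psi_0\|_\sigma\exp\Big(C\delta\int_0^t\|v\|_{L^\infty}^2dt'\Big)\lesssim e^{C\delta t}\lesssim1 .
$$

*Step 3: (4.14) holds as long as $\|U\|_\sigma\le M$, with a constant depending on $M$.* Under this bound, $\psi_t$ and $\rho_t$ are bounded in the algebra $H^{\sigma-2}$. From $\rho_t=-2\nabla\cdot\mathrm{Im}(\bar\psi\nabla\psi)$ we get
$$
\rho_{tt}=-4\nabla\cdot\mathrm{Im}(\bar\psi_t\nabla\psi)-2\Delta\,\mathrm{Im}(\bar\psi\psi_t),
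$$
which is bounded in $H^{\sigma-4}$. Since $\omega\ge1/\delta$, two integrations by parts give
$$
z(t)-e^{-it\omega}z(0)=i\int_0^te^{-i(t-t')\omega}\rho\,dt'=O(\delta+\delta^2t)=O(\delta)\quad\text{in }H^{\sigma-4}.
$$

For $\psi$, put $\Xi=-\delta^2\Lambda^{-2}\phi$, so that $\|\Xi\|_\sigma\lesssim\delta^2$ and $\|\Xi_t\|_\sigma\lesssim\delta$. The Klein–Gordon equation reads $\phi=\delta\Lambda^{-2}\rho+\Xi_{tt}$. Let
$$
u=e^{-i\Xi_t}\psi,\qquad \mathcal M(\Xi,u)=2\nabla\cdot(u\nabla\Xi)-u\Delta\Xi .
$$
Then $\|u-\psi\|_\sigma\lesssim\delta$, and direct computation gives
$$
(\partial_t-i\Delta)u=i\delta(\Lambda^{-2}\rho)u-\mathcal M(\Xi_t,u)-i|\nabla\Xi_t|^2u .
$$
In particular, $u_t$ is bounded in $H^{\sigma-2}$. Moreover,
$$
\|(\Lambda^{-2}-1)\rho\|_{\sigma-2}\lesssim\delta,\qquad \|\mathcal M(\Xi,u)\|_{\sigma-2}+\|\mathcal M(\Xi,u_t)\|_{\sigma-3}\lesssim\delta^2 .
$$
Consequently,
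$$
(\partial_t-i\Delta)\big(u+\mathcal M(\Xi,u)\big)=i\delta|\psi|^2\psi+O(\delta^2)\quad\text{in }H^{\sigma-4}.
$$
For $t\le T/\delta$, the function $\psi$ thus satisfies the Duhamel formula of (4.13) up to $O(\delta)$ in $H^{\sigma-4}$. Multiplication by an $H^\sigma$ function is bounded on $H^{\sigma-4}$, because $|\sigma-4|\le\sigma$. Hence
$$
\|\psi(t)-v(t)\|_{\sigma-4}\lesssim\delta+\delta\int_0^t\|\psi-v\|_{\sigma-4}\,dt',
$$
and Gronwall's inequality gives (4.14).

*Step 4: continuation.* By Step 2, there is $R$ such that $\|(v,e^{-it\omega}z(0))\|_\sigma\le R-1$ on $[0,T/\delta]$. Let $M=2RC(R)$, with $C(R)\ge1$ from Lemma 4.4(ii). Suppose that $\|U\|_\sigma\le M$ on $[0,t_*]$, where $t_*\le T/\delta$.

Since $\gamma+2<\sigma$, Step 3 and interpolation give $\|U\|_{\gamma+2}\le R$ there, provided $\delta\le\delta_0(M)$. Lemma 4.4(ii) with $K=\infty$ and $f=0$ then gives $\|U\|_\sigma\le M/2$. By continuity, the bound holds on all of $[0,T/\delta]$. ∎

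We now extend the numerical solution to continuous time. With $V$ from (2.4), set
$$
\xi^n=e^{i\tau H}U^{n+1}-V(\tau),\qquad \tilde U(t_n+s)=e^{-isH}\Big(V(s)+\frac s\tau\xi^n\Big),\quad 0\le s\le\tau .
$$
Then $\tilde U$ joins $U^n$ to $U^{n+1}$. Its residual is $f=\mathcal L\tilde U-F_\chi(\tilde U)$.

**Lemma 4.6 (Estimates on local errors).** *Let $\|U^n\|_{\gamma+2}\le R$. There is $\tau_1(R)>0$ such that, for $\tau\le\tau_1(R)$, the function $\tilde U$ is defined on $[t_n,t_{n+1}]$ and*
$$
\|\tilde U\|_\nu\le C(R)\|U^n\|_\nu,\qquad \|f\|_\nu\le C(R)\,\delta\,\|U^n\|_\nu,\qquad \gamma\le\nu\le\sigma. \tag{4.15}
$$
*If also $\|U^n\|_\sigma\le M$ and $0\le r\le\sigma-2p$, then*
$$
\|f\|_r\le C(M)\,\delta\,\tau^p. \tag{4.16}
$$

*Proof.* On the support of $\chi$ we have $\tau n_+^2\le1$. For $s\le\tau$, integration by parts gives
$$
\Big|\int_0^se^{-is'/\delta}w(s')\,ds'\Big|\le\delta\Big(2\max_{[0,\tau]}|w|+\tau\max_{[0,\tau]}|w'|\Big).
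$$
Together with Taylor's formula, this yields
$$
|a|+|\tilde a|\lesssim1,\qquad \Big|\int_0^sa\Big|+\Big|\int_0^s\tilde a\Big|\lesssim\delta,\qquad |a-\tilde a|+\frac1\delta\Big|\int_0^s(a-\tilde a)\Big|\lesssim(\tau n_+^2)^p. \tag{4.17}
$$
It also yields $|g_m^{(2p+2)}|\lesssim\delta\tau^{2p+2}$ on $[-n_+^2,n_+^2]$. This interval contains $y$ and $\pm|m|^2$. By the Hermite remainder formula and (3.1),
$$
|\tilde g-g|\lesssim\delta\,(\tau^2n_-n_+^3)^{p+1}\le\delta\,\tau n_-^2\,(\tau n_+^2)^p\le\delta\,\tau n_-^2. \tag{4.18}
$$

For small $\tau$, apply (4.5) to (2.4) and (2.5), first with $\nu=\gamma$ and then with $\gamma\le\nu\le\sigma$. This shows that $V$ exists on $[0,\tau]$ and that $\|V\|_\nu+\|V_j\|_\nu\lesssim\|U^n\|_\nu$. Put $D=V-U^n$ and $D_j=V_j-U^n$. Then
$$
D(s)=F_{\int_0^sa}(U^n)+\int_0^sB_a(D,V+U^n)\,ds',
$$
and $D_{j+1}$ is given by the same expression with $\tilde a,D_j,V_j$ in place of $a,D,V$. Using (4.17) and (4.5), again first with $\nu=\gamma$, we find
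$$
\|D\|_\nu+\|D_j\|_\nu\lesssim\delta\|U^n\|_\nu. \tag{4.19}
$$

Let
$$
\mathcal R_j=B_{a-\tilde a}(D,V+U^n)+B_{\tilde a}(D-D_j,V+V_j).
$$
Comparing (2.4) with (2.5) and (3.2) gives
$$
D-D_{j+1}=F_{\int_0^s(a-\tilde a)}(U^n)+\int_0^s\mathcal R_j\,ds',\qquad \xi^n=F_{\tilde g-g}(U^n)-\int_0^\tau\mathcal R_p\,ds. \tag{4.20}
$$
By (4.5), (4.19) and the last bound in (4.18), $\|\xi^n\|_\nu\lesssim\delta\tau\|U^n\|_\nu$.

Now let $\|U^n\|_\sigma\le M$ and $r+2p\le\sigma$, and put $d_j=\sup_s\|D-D_j\|_r$. By (4.17), (4.19), (4.5) and (4.6), $\|\mathcal R_j\|_r\lesssim\delta\tau^p+d_j$. The first identity in (4.20) then gives $d_{j+1}\lesssim\delta\tau^p+\tau d_j$. Since $d_0\lesssim\delta$, we get $d_p\lesssim\delta\tau^p$. The second identity and (4.18) now give $\|\xi^n\|_r\lesssim\delta\tau^{p+1}$.

Finally,
$$
f(t_n+s)=e^{-isH}\Big[\frac{\xi^n}\tau-B_{a(s)}\Big(\frac s\tau\xi^n,\ 2V+\frac s\tau\xi^n\Big)\Big].
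$$
The two bounds on $\xi^n$, with (4.5) and (4.6), imply (4.15) and (4.16). ∎

**Lemma 4.7 (Estimates on the filter error).** *Let $U$ be the exact solution, $0\le r\le\sigma-2$ and $m_0=\sigma-r$. On $[0,T/\delta]$ we can write $F(U)-F_\chi(U)=\mathcal LG+\eta$, where*
$$
\|G\|_r+\|\Pi_{K/2}\eta\|_r\lesssim\delta K^{-m_0},\qquad \|\eta\|_r\lesssim\delta K^{-m_0}+\min\{K^{-1},\varepsilon\}^{m_0}.
$$

*Proof.* Write $1-\chi=i\Theta\kappa_1+\kappa_2$, with
$$
\kappa_1=\frac{1-\chi}{i\Theta}\mathbf 1_{\{|\Theta|>1/(2\delta)\}},\qquad \kappa_2=(1-\chi)\mathbf 1_{\{|\Theta|\le1/(2\delta)\}} .
$$
By (2.3), the decomposition holds with
$$
G=F_{\kappa_1}(U),\qquad \eta=F_{\kappa_2}(U)-2B_{\kappa_1}(U,F(U)).
$$
Both $U$ and $F(U)$ are bounded in $H^\sigma$ by Lemma 4.5. Since $|\kappa_1|\le2\delta(n_+/K)^{m_0}$, (4.5) bounds the two terms containing $\kappa_1$ by $C\delta K^{-m_0}$ in $H^r$.

On the support of $\kappa_2$ we have $n_+>K$, and (4.11) gives $2\delta n_+^2\ge1$. So (4.5) yields $\|F_{\kappa_2}(U)\|_r\lesssim\min\{K^{-1},\varepsilon\}^{m_0}$.

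If the output frequency has bracket at most $K/2$, then both input frequencies have bracket at least $n_+/2$. Moreover,
$$
n_+^rn_-^\gamma|\kappa_2|\le2\delta\,n_+^{r+\gamma+2}|\kappa_2|\le2\delta K^{-m_0}n_+^{2\sigma}.
$$
By (4.4) and duality, $\|\Pi_{K/2}F_{\kappa_2}(U)\|_r\lesssim\delta K^{-m_0}\|U\|_\sigma^2$. ∎

*Proof of Theorem 4.1.* By Lemma 4.5, choose $R$ with $\|U\|_\sigma\le R-1$ on $[0,T/\delta]$. The standard estimate for trigonometric interpolation gives
$$
\|U(0)-U^0\|_\nu\lesssim h^{\sigma-\nu},\qquad 0\le\nu\le\sigma .
$$
Thus the conclusions hold for $n=0$, and $\|U^0\|_{\gamma+2}\le R$ for small $h$.

Let $t_n\le T/\delta$, and suppose that $\|U^j\|_{\gamma+2}\le R$ for all $j<n$. By (4.15), Lemma 4.4(ii) applies to $\tilde U$ on $[0,t_n]$. Together with (4.5) and (4.16), it gives
$$
\|\tilde U\|_\sigma+\|\mathcal L\tilde U\|_\sigma\lesssim1,\qquad \|f\|_r\lesssim\delta\tau^p,
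$$
with constants independent of $n$.

Set $e=U-\tilde U$, $W=(U+\tilde U)/2$ and $Y=e-G$. Then
$$
\mathcal LY=2B_\chi(W,Y)+f_*,\qquad f_*=2B_\chi(W,G)+\eta-f .
$$
Let $\lambda=K^{-m_0}\le h^{m_0}+\tau^{m_0/2}$. Lemma 4.7 and (4.6) give $\|Y(0)\|_r\lesssim h^{m_0}+\delta\lambda$ and
$$
\|f_*\|_r\lesssim\delta(\lambda+\tau^p)+\varepsilon^{m_0},\qquad \|\Pi_{K/2}f_*\|_r+\delta\|f_*\|_r\lesssim\delta(\lambda+\tau^p).
$$
Since $\|e\|_\sigma\lesssim1$, we also have $\|(1-\Pi_{K/16})Y\|_r\lesssim\lambda$. Lemma 4.4(i), used with $J=\infty$ and with $J=K/4$, now yields two independent bounds for $t\le t_n$:
$$
\|e(t)\|_r\lesssim h^{m_0}+(1+t)\delta(\lambda+\tau^p)+t\varepsilon^{m_0},
$$
$$
\|e(t)\|_r\lesssim h^{m_0}+(1+t)\delta(\lambda+\tau^p)+\lambda .
$$
We have $(1+t)\delta\le1+T$, $\tau^{m_0/2}\le\tau^p$ and $\mathcal E_r^n\lesssim\|e(t_n)\|_r$. The smaller of the two bounds therefore gives (4.1), and (4.2) follows.

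In particular, $\|e(t_n)\|_0\lesssim h^{m_0}+\tau^p$. Interpolating with $\|e(t_n)\|_\sigma\lesssim1$ gives $\|e(t_n)\|_{\gamma+2}\le1$ for $h\le h_0$ and $\tau\le\tau_0$, where $h_0,\tau_0$ do not depend on $n$ or $\varepsilon$. Hence $\|U^n\|_{\gamma+2}\le R$, which closes the induction.

Finally, if $m_0\ge2p+2$, the minimum in (4.1) is at most $(1+t_n)\min\{\tau,\varepsilon^2\}^{p+1}\le(1+t_n)\varepsilon^2\tau^p$. This proves (4.3). ∎

**Remark 4.8.** The assumption of [3] implies (A) with $\sigma=m_0+2\ge6$. Taking $r=p=2$, we obtain under that same assumption
$$
\mathcal E_2^n\lesssim h^{m_0}+\min\big\{\tau^2,\ (1+t_n)\,\varepsilon^2(\tau^2+\varepsilon^2)\big\},\qquad 0\le t_n\le T/\varepsilon^2 ,
$$
in place of (1.3). This bound is for the method (3.2), not for the original method of [3].

**Remark 4.9.** The Hermite term supplies the factor $\tau n_-^2$ in (4.18). Because of it, the residual in (4.15) is $O(\varepsilon^2)$ with no loss of derivatives. This keeps the numerical solution bounded up to time $T/\varepsilon^2$ for all small steps, including the resonant ones $\tau\in2\pi\varepsilon^2\mathbb N$.

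## 5. Limiting models and optimality of the time scale

### 5.1 Convergence rates to the limiting models

By (4.14), the cubic equation (4.13) and the free Klein–Gordon flow approximate the KGS solution with error $O(\varepsilon^2)$ on all of $[0,T/\varepsilon^2]$. The cubic term also appears, as a corrector, in the expansion of [2].

Duhamel's formula gives $\|v-e^{it\Delta}\psi_0\|_\sigma\lesssim\delta t$. We also have $|\omega_m-1/\delta-|m|^2/2|\le\delta|m|^4/8$ and $|\Lambda_m^{-1}-1|\le\delta|m|^2/2$. Lemma 4.5 therefore gives, for $0\le t\le T/\varepsilon^2$,
$$
\|\psi-e^{it\Delta}\psi_0\|_{\sigma-4}+\big\|\phi-\mathrm{Re}\big(e^{-it/\varepsilon^2}e^{it\Delta/2}(\phi_0+i\phi_1)\big)\big\|_{\sigma-4}\lesssim(1+t)\varepsilon^2 .
$$
This is the rate of convergence to the decoupled Schrödinger equations that was observed numerically in [3].

### 5.2 Optimality of the time scale

**Proposition 5.1.** *Let $\sigma>d/2+2$ and $h\le1/2$. There are two initial data that agree at every grid point and satisfy (A) with $M_0$ independent of $h$, and a number $T=T(h)$, with the following property. For all sufficiently small $\varepsilon$, the two solutions satisfy*
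$$
\|\psi^{(1)}(t)-\psi^{(2)}(t)\|_0\ge1\qquad\text{for } T/\varepsilon^2-1\le t\le T/\varepsilon^2 .
$$
*Consequently, if $T_\varepsilon\to\infty$ as $\varepsilon\to0$, no method that uses only the grid values of the data converges on $[0,T_\varepsilon/\varepsilon^2]$ uniformly in $\varepsilon$ and in the data satisfying (A) with this $M_0$.*

*Proof.* Let $k=(2\pi/h,0,\dots,0)$, $b=h^\sigma\le1/4$ and $c=1-b$. Take $\phi_0=\phi_1=0$ in both cases, and
$$
\psi_0^{(1)}=1,\qquad \psi_0^{(2)}=c+be^{ik\cdot x},\qquad T=\frac{\pi}{2b-3b^2}.
$$
These data agree on the grid and are bounded in $H^\sigma$ uniformly in $h$. In the rest of the proof, $h$ is fixed and constants may depend on it.

For the first datum, the solution of (4.13) is $e^{i\delta t}$. For the second, put
$$
v_1=ce^{i\delta(c^2+2b^2)t},\qquad v_2=be^{ik\cdot x-i|k|^2t+i\delta(2c^2+b^2)t}.
$$
Then $v_1+v_2$ solves (4.13) up to the residual $\delta(v_1^2\bar v_2+v_2^2\bar v_1)$. After applying $e^{-it\Delta}$, both terms oscillate in time with frequency $2|k|^2+O(\delta)$. The Duhamel integral of the residual is therefore $O(\delta)$. Gronwall's inequality gives $v=v_1+v_2+O(\delta)$ in $H^\sigma$ on $[0,T/\delta]$.

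By (4.14), the spatial means of $\psi^{(1)}$ and $\psi^{(2)}$ are
$$
e^{i\delta t}+O(\delta)\qquad\text{and}\qquad ce^{i\delta t}e^{-i\pi\delta t/T}+O(\delta).
$$
At the stated times they differ in modulus by $1+c+O(\delta)\ge1$.

A method that uses only grid values returns the same result for both data. For any $\tau\le1$ and all small $\varepsilon$, its error is thus at least $1/2$ for one of them at some $t_n\le T_\varepsilon/\varepsilon^2$. ∎

## 6. Conclusion

We have constructed explicit MTI-FP methods of every order for the KGS equations and proved their uniform accuracy up to time $T/\varepsilon^2$, for arbitrary $T$ and large data in dimension $d\le3$. For smooth data the temporal error is $O((1+t)\varepsilon^2\tau^p)$, so on bounded intervals it gains a factor $\varepsilon^2$ at full order in $\tau$. No method based on grid values is uniformly accurate on a longer time scale. The analysis uses two derivatives of the data for each order in $\tau$, and we do not claim that this is minimal. The results are theoretical, and no numerical experiments are reported.

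## Appendix A. Formulas for the coefficients in (2.5) and (3.2)

The time integrals are combinations of $I_{b,c}(s)=\int_0^se^{ibs'/\delta}(s')^c\,ds'$. We have $I_{0,c}=s^{c+1}/(c+1)$. For $b\ne0$ and $c\ge1$,
$$
I_{b,0}=\frac\delta{ib}\big(e^{ibs/\delta}-1\big),\qquad I_{b,c}=\frac\delta{ib}\big(s^ce^{ibs/\delta}-cI_{b,c-1}\big).
$$
With the nodes $y_j=(-1)^j|m|^2$ and confluent divided differences,
$$
g_m(y)=\frac{e^{i\tau(y-\omega_m)}-1}{i(y-\omega_m)},\qquad P_m(y)=\sum_{j=0}^{2p+1}g_m[y_0,\dots,y_j]\prod_{j'<j}(y-y_{j'}),
$$
where $g_m(\omega_m)=\tau$. The coefficients of $P_m$ do not depend on $n$ and are computed once.
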